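\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\title{Maxfaces with small necks constructed from harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Dhochak, Kumar and Mohanty showed that balanced and rigid configurations
give rise to complete maxfaces that resemble spacelike planes joined by small
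necks. Their argument rests on Traizet's solution of a divisor problem and a
period problem on degenerating Riemann surfaces. We give a short and
self-contained proof of their theorem. A harmonic map is written down by the
method of images, and one application of the Implicit Function Theorem makes it
conformal. The remaining tools are the classical theorems of Cauchy, Liouville
and Green. We also recover their description of the singular curves and of the
four swallowtails on a generic neck.
\end{abstract}

\maketitle

\section{Introduction}

A maximal surface is a spacelike surface with vanishing mean curvature in the
Lorentz--Minkowski space $\EE^3_1$. The complete ones are planes, so a global
theory has to admit singular points. Umehara and Yamada~\cite{UY} introduced
\emph{maxfaces} for this purpose. These are conformal harmonic maps whose
induced metric may degenerate, but which have no branch points. A maxface is
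\emph{complete} if its induced metric agrees with a complete Riemannian metric
outside a compact set. Embeddedness is relaxed in the same way.

\begin{definition}
A complete maxface is \emph{embedded in a wider sense} if it becomes an
embedding once a suitable compact set is removed.
\end{definition}

Kim and Yang~\cite{KY} found such a maxface of genus one, and
Fujimori, Rossman, Umehara, Yamada and Yang~\cite{FRUYY} asked for examples with
higher genus and more ends. Chen, Dhochak, Kumar and Mohanty~\cite{CDKM}
supplied them in abundance, by carrying Traizet's node-opening
construction~\cite{T02} over to $\EE^3_1$. Dhochak~\cite{D} has since applied
the same scheme to infinite configurations.

The existence proof in~\cite{CDKM} is an outline that refers to~\cite{T02} for
its main steps. One needs the behavior of normalized abelian differentials on
a degenerating Riemann surface, and of their integrals through the necks. One
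then matches the zeros of the height differential with the zeros and poles of
the Gauss map, closes the vertical periods, and closes the horizontal periods in
several rounds. Each step calls on the Implicit Function Theorem, and the last
also needs Riemann's bilinear relation.

In this paper, we prove the same theorem without Weierstrass data. The starting
point is the following way of looking at a single neck.

\begin{example}
Write $\EE^3_1=\CC\times\RR$ with the metric $|dZ|^2-dh^2$. The Lorentzian
catenoid of size $c\ne0$ is
\begin{equation}\label{eq:catenoid}
 \CC\setminus\{0\}\ni\xi\longmapsto
 \Big(\xi-\frac{c^2}{4\bar\xi},\ -c\log|\xi|\Big).
\end{equation}
Think of its domain as two planes, with coordinates $\xi$ and $\xi'$, glued by
the inversion $\xi'=-c^2/(4\bar\xi)$. Then the horizontal component is just
$\xi+\xi'$. Each plane sees its own coordinate, plus the image of the other one
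through the neck.
\end{example}

With many necks, the images have images in turn, and a geometric series adds
them up to a single-valued harmonic map on each plane. Across a neck, two of
these maps differ by an explicit constant. By Liouville's theorem, they are
conformal as soon as two Laurent coefficients of the Hopf differential vanish on
each side of each neck. All these conditions are solved together, because their
limit is a triangular system that ends with the balance equation. There is no
divisor problem, no homology basis, and no integral through a neck to estimate.

Several ingredients have earlier sources. The configurations, their forces, and
the plan of perturbing from a noded surface are due to Traizet~\cite{T02}. The
closest precedent for our method is~\cite{T08}, where Traizet prescribes three
abelian differentials and treats conformality as an equation, tested by
integrals around the nodes. In~\cite{T13} he obtains such differentials from a
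fixed point argument. The method of images is classical, and so is the idea of
starting from a harmonic map and adjusting the conformal
structure~\cite{Courant}. The identities of Lemma~\ref{lem:identities} are a
form of the conservation of force and torque; compare~\cite{KKS}. Our
contribution is to arrange these ideas so that the theory of abelian
differentials is not needed.

\medskip

The results are stated in Section~\ref{sec:main} and illustrated in
Section~\ref{sec:examples}. The whole existence proof is in
Sections~\ref{sec:data} and~\ref{sec:ift}. Section~\ref{sec:sing}, which is not
needed for existence, treats the singularities.

\section{Main results}\label{sec:main}

\subsection{Node-opening construction}

Fix $L\ge2$ and positive integers $n_1,\dots,n_{L-1}$, and put $n_0=n_L=0$ and
$N=\sum n_l$. The surfaces will consist of $L$ planes and $N$ necks. The neck
$(l,k)$, $1\le k\le n_l$, joins the planes $l$ and $l+1$ and is said to be at
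level $l$.

A \emph{configuration} $(p,Q)$ consists of points $p_{l,k}\in\CC$ and real
numbers $Q_1,\dots,Q_L$ with sum zero. The relations
\[
 Q_l=n_{l-1}c_{l-1}-n_lc_l,\qquad c_0=c_L=0,
\]
define a linear isomorphism from $Q$ to the neck sizes
$c=(c_1,\dots,c_{L-1})$. As is understood in~\cite{CDKM}, the neck sizes are
non-zero, and points at equal or adjacent levels are distinct. The sizes may
have either sign. Put
\[
 \omega_l(z)=\sum_{k=1}^{n_{l-1}}\frac{c_{l-1}}{z-p_{l-1,k}}
 -\sum_{k=1}^{n_l}\frac{c_l}{z-p_{l,k}}.
\]
The \emph{force} on the neck $(l,k)$ is
\begin{align*}
 F_{l,k}(p,c)&=\tfrac12\Res_{p_{l,k}}\big(\omega_l^2+\omega_{l+1}^2\big)\\
 &=\sum_{m\ne k}\frac{2c_l^2}{p_{l,k}-p_{l,m}}
 -\sum_{m}\frac{c_lc_{l+1}}{p_{l,k}-p_{l+1,m}}
 -\sum_{m}\frac{c_lc_{l-1}}{p_{l,k}-p_{l-1,m}}.
\end{align*}
Grouping the terms in pairs gives
\begin{equation}\label{eq:W}
 \sum F_{l,k}=0,\qquad
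 \sum p_{l,k}F_{l,k}=W:=\sum_{l=1}^{L-1}
 \big(n_l(n_l-1)c_l^2-n_ln_{l+1}c_lc_{l+1}\big).
\end{equation}

\begin{definition}
We call $(p,Q)$ \emph{balanced} when all forces vanish, and \emph{rigid} when
$\partial F/\partial p$ has complex rank $N-2$.
\end{definition}

Here is the main theorem of~\cite{CDKM}.

\begin{theorem}\label{thm:main}
Suppose that $(p,Q)$ is balanced and rigid, and that $Q\mapsto W$ has non-zero
differential at $Q$. Then there is a smooth family $M_t$, $0<t<t_0$, of complete
maxfaces with the following properties.
\begin{itemize}
\item $M_t$ has genus $N-L+1$ and $L$ spacelike ends. The logarithmic growth of
the $l$-th end tends to $Q_l$ as $t\to0$.
\item Up to translations, each neck at level $l$ converges to the Lorentzian
catenoid of size $c_l$.
\item The rescaled surface $tM_t$ converges to the horizontal plane covered $L$
times, with the neck $(l,k)$ collapsing to the point $p_{l,k}$.
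\end{itemize}
If the $Q_l$ are pairwise distinct, in particular if $Q_1<\dots<Q_L$, then $M_t$
is embedded in a wider sense.
\end{theorem}

\subsection{Singularities}

Put
\[
 K_{l,k}=\Res_{p_{l,k}}\big(\omega_l^3+\omega_{l+1}^3\big).
\]
The function $R^{(1)}_{l,k}(\theta)$ of~\cite{CDKM} is
$\im(K_{l,k}e^{2i\theta})$ for even $l$ and
$\im(\overline{K_{l,k}}e^{2i\theta})$ for odd $l$. So the next statement is the
second theorem of~\cite[Section 2]{CDKM}, for the family constructed here. The
terminology is recalled in Section~\ref{sec:sing}.

\begin{theorem}\label{thm:sing}
If $t_0$ is small enough, the following holds for $0<t<t_0$.
\begin{itemize}
\item The singular set of $M_t$ consists of $N$ closed curves, one around each
neck, and all its points are nondegenerate.
\item Each curve either is mapped to a point for all $t$, or consists of
cuspidal edges apart from finitely many points.
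\item These exceptional points are generalized $A_k$ singularities. They move
analytically with $t\in(0,t_0)$ and keep their types.
\item If $K_{l,k}\ne0$, the neck $(l,k)$ has exactly four exceptional points.
They are swallowtails, and become equally spaced as $t\to0$.
\end{itemize}
\end{theorem}

We do not revisit the additional propositions of~\cite{CDKM} on symmetric
configurations.

\section{Examples}\label{sec:examples}

Our hypotheses are those of~\cite{CDKM}, so all the configurations listed there
can be used. For instance, take $L=3$, $(n_1,n_2)=(1,m)$ with $m\ge2$, and
\[
 p_{1,1}=0,\qquad p_{2,k}=e^{2\pi ik/m},\qquad (c_1,c_2)=(m-1,1).
\]
This is the Costa--Hoffman--Meeks configuration, which is balanced and
rigid~\cite{T02}. We have $\partial W/\partial c_1=-m$ and $Q=(1-m,-1,m)$.
Theorem~\ref{thm:main} gives maxfaces of genus $m-1$ with three ends, embedded
in a wider sense when $m\ge3$. For $m=2$ one finds $K_{1,1}=6$ and
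$K_{2,1}=K_{2,2}=-3$, so the Lorentzian Costa surface has twelve swallowtails.

\section{Harmonic data}\label{sec:data}

For a harmonic map $X=(Z,h)$ from a Riemann surface to $\CC\times\RR$, the
\emph{Hopf differential} is the holomorphic quadratic differential
$\Phi\,dz^2$ with
\[
 \Phi=4\big(Z_z\bar Z_z-h_z^2\big),\qquad \bar Z_z:=\partial\bar Z/\partial z.
\]
If $\Phi\equiv0$, the induced metric is $(|Z_z|-|\bar Z_z|)^2|dz|^2$. If
moreover $dX$ vanishes nowhere and this metric is not identically zero, then $X$
is a maxface~\cite[Section 2]{UY}. This is the only fact about maxfaces that the
proof of Theorem~\ref{thm:main} uses.

\subsection{The Riemann surface}

A neck $e=(l,k)$ has two \emph{mouths}: one on the plane $l$, also denoted by
$e$, and one on the plane $l+1$, denoted by $e'$. Put $e''=e$ and $p_{e'}=p_e$,
and let $J_l$ be the set of mouths on the plane $l$. The letter $e$ always
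stands for a lower mouth, and $j,m$ for arbitrary mouths.

Each mouth carries parameters $a_j,s_j\in\CC$ and
$\lambda_j=(f_j,r_j)\in\CC\times\RR$, subject to
\[
 s_{j'}=\bar s_j,\qquad \lambda_{j'}=-\lambda_j,
\]
and each level carries a parameter $\gamma_l\in\RR$. We write $x$ for the
collection of all these. It stays near the initial value $x^\circ$ given by
\begin{equation}\label{eq:initial}
 a_e=a_{e'}=p_e,\quad \gamma_l=c_l,\quad r_e=-c_l,\quad s_e=-c_l^2/4,\quad
 2\bar f_e=\Res_{p_e}\omega_l^2 .
\end{equation}

Fix $\varepsilon>0$ such that the closed disks
$D_j=\{|z-p_j|\le2\varepsilon\}$ on each plane are disjoint, and keep
$|a_j-p_j|<\varepsilon/2$. For small $t$, put
\[
 \zeta_j=z-a_j,\qquad \sigma_j(z)=a_{j'}+\frac{t^2s_j}{\bar\zeta_j},\qquad
 P_l=\{z\in\CC:|\zeta_j|>t^2|s_j|/\varepsilon\text{ for all }j\in J_l\}.
\]
For $t>0$, the inversion $\sigma_j$ maps the annulus
$U_j=\{t^2|s_j|/\varepsilon<|\zeta_j|<\varepsilon\}$ onto $U_{j'}$, with inverse
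$\sigma_{j'}$. Let $\Sigma$ be obtained by gluing the $P_l$ along these maps. It
is a connected Riemann surface, with holomorphic coordinate $z$ on the odd
planes and $\bar z$ on the even ones. Harmonicity and conformality do not depend
on the orientation, so we compute with $z$ on every plane. Filling in the $L$
points at infinity gives a closed surface of Euler characteristic $2L-2N$, that
is, of genus $N-L+1$.

\subsection{The harmonic map}

Given maps $\phi_j\colon D_j\to\CC\times\RR$, continuous on $D_j$ and harmonic
inside, define for $j\in J_l$ and $z\in P_l$
\begin{equation}\label{eq:S}
 S_j(z)=\lambda_j\log|\zeta_j|+\big(s_j/\bar\zeta_j,\,0\big)
 +\phi_{j'}(\sigma_j(z))-\phi_{j'}(a_{j'}).
\end{equation}
This map is harmonic, because $\sigma_j$ is antiholomorphic and sends $P_l$ into
$\{|\zeta_{j'}|<\varepsilon\}$. It is the contribution of the mouth $j$ to its
plane. We want $\phi_j$ to be the sum of the contributions of the other mouths.

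\begin{lemma}\label{lem:images}
For $(t,x)$ near $(0,x^\circ)$, the system
\[
 \phi_j=\sum_{m\in J_l\setminus\{j\}}S_m\quad\text{on }D_j
 \qquad(j\in J_l,\ 1\le l\le L)
\]
has a unique solution. It is real analytic in $(t,x)$ for the supremum norm.
\end{lemma}

\begin{proof}
The system reads $\phi=\phi^0+T\phi$, where $\phi^0$ is explicit and analytic in
$(t,x)$, and
$(T\phi)_j=\sum_{m\ne j}\big(\phi_{m'}\circ\sigma_m-\phi_{m'}(a_{m'})\big)$.
Here $\phi_{m'}$ is evaluated only on a fixed compact subset of the interior of
$D_{m'}$. By Poisson's formula, $T$ is therefore an integral operator whose
kernel is analytic in $(t,x)$. At $t=0$ we have $\sigma_m\equiv a_{m'}$, so
$T=0$. Hence $\phi=(1-T)^{-1}\phi^0$ for small $t$.
\end{proof}

With this choice of $\phi$, define on $P_l$
\[
 (Y_l,y_l)=\sum_{j\in J_l}S_j,\qquad
 X_l=(Z_l,h_l)=\Big(\frac zt+tY_l,\ H_l+y_l\Big),
\]
where $H_1=0$ and $H_{l+1}=H_l-\gamma_l\log t^2$. The pair $(Y_l,y_l)$ makes
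sense at $t=0$, while $X_l$ requires $t>0$.

Let $j\in J_l$ and $z\in U_j$. Write $z'=\sigma_j(z)$, $\zeta_{j'}=z'-a_{j'}$
and $\Lambda(w,y)=(tw,y)$. Since $(Y_l,y_l)=S_j+\phi_j$ on $U_j$, and
$ts_j/\bar\zeta_j=\zeta_{j'}/t$, we have
\begin{equation}\label{eq:neck}
 X_l(z)=\Big(\frac{a_j+\zeta_j+\zeta_{j'}}t,\ H_l\Big)
 +\Lambda\big(\lambda_j\log|\zeta_j|+\phi_j(z)+\phi_{j'}(z')
 -\phi_{j'}(a_{j'})\big).
\end{equation}
Subtract the formulas for the two mouths of a neck $e=(l,k)$. As
$|\zeta_e\zeta_{e'}|=t^2|s_e|$, the result is a constant:
\begin{equation}\label{eq:jump}
 X_l(z)-X_{l+1}(z')=\Big(\frac{a_e-a_{e'}}t,\ \gamma_l\log t^2\Big)
 +\Lambda\big(\lambda_e\log t^2+\Delta_e\big),
\end{equation}
where
$\Delta_e=(\Delta_e^1,\Delta_e^2)
=\lambda_e\log|s_e|+\phi_e(a_e)-\phi_{e'}(a_{e'})$
is analytic in $(t,x)$. Set
\begin{equation}\label{eq:taumu}
 \tau=1/\log t^2,\qquad \mu=t^2\log t^2 .
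\end{equation}
Then the $X_l$ define a harmonic map $X=(Z,h)$ on $\Sigma$ exactly when the
\emph{matching conditions}
\begin{equation}\label{eq:match}
 a_e-a_{e'}+\mu f_e+t^2\Delta_e^1=0,\qquad r_e+\gamma_l+\tau\Delta_e^2=0
\end{equation}
hold for all necks $e=(l,k)$.

Finally, $S_j-\lambda_j\log|z|$ is harmonic near infinity and tends to zero
there. With $(\varphi_l,R_l)=\sum_{j\in J_l}\lambda_j$, this gives expansions
\begin{equation}\label{eq:end}
 Y_l=\varphi_l\log|z|+\frac{\alpha_l}z+\frac{\beta_l}{\bar z}+O(|z|^{-2}),
 \qquad y_l=R_l\log|z|+O(|z|^{-1}),
\end{equation}
which may be differentiated term by term.

\subsection{The Hopf differential}

The Hopf differential of $X_l$ is given by
\[
 \Phi_l=4\big((1+t^2\partial_zY_l)\,\partial_z\bar Y_l-(\partial_zy_l)^2\big),
\]
which also makes sense at $t=0$. By~\eqref{eq:end},
\begin{equation}\label{eq:Phiend}
 \Phi_l=\frac{2\bar\varphi_l}z
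 +\frac{t^2|\varphi_l|^2-R_l^2-4\bar\beta_l}{z^2}+O(|z|^{-3}).
\end{equation}
For $j\in J_l$, consider the following analytic functions of $(t,x)$:
\[
 A_j=\frac1{2\pi i}\oint_{|\zeta_j|=\varepsilon}\zeta_j\Phi_l\,dz,\qquad
 B_j=\frac1{2\pi i}\oint_{|\zeta_j|=\varepsilon}\Phi_l\,dz .
\]

\begin{lemma}\label{lem:hopf}
Let $(t,x)$ be near $(0,x^\circ)$ with $t>0$. Then $A_{j'}=\overline{A_j}$. If
all $A_j$ and $B_j$ vanish, then all $\Phi_l$ vanish identically.
\end{lemma}

\begin{proof}
By~\eqref{eq:jump} and the chain rule,
$\zeta_e^2\Phi_l(z)=\overline{\zeta_{e'}^2\Phi_{l+1}(z')}$ on $U_e$. Expand
$\zeta_j^2\Phi_l=\sum_{n\in\mathbb Z}q_{j,n}\zeta_j^n$ on $U_j$. Then
\[
 q_{j,0}=A_j,\qquad q_{j,1}=B_j,\qquad
 q_{j,-n}=(t^2\bar s_j)^n\,\overline{q_{j',n}}.
\]
The case $n=0$ is the first claim. Suppose now that all $A_j$ and $B_j$ vanish.
Since $\Phi_l\to0$ at infinity, Liouville's theorem shows that $\Phi_l$ is the
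sum of its principal parts:
\[
 \Phi_l=\sum_{j\in J_l}\sum_{n\ge1}
 (t^2\bar s_j)^n\,\overline{q_{j',n}}\;\zeta_j^{-n-2}.
\]
Let $\|\Phi\|$ be the maximum of the $|\Phi_l|$ over all the circles
$|\zeta_j|=\varepsilon$. Cauchy's estimate gives
$|q_{j,n}|\le\varepsilon^{2-n}\|\Phi\|$, and therefore
\[
 \|\Phi\|\le\|\Phi\|\sum_j\sum_{n\ge1}\big(t^2|s_j|/\varepsilon^2\big)^n.
\]
For small $t$ this forces $\|\Phi\|=0$.
\end{proof}

The equations $A_j=B_j=0$ are not independent. They satisfy three real
relations.

\begin{lemma}\label{lem:identities}
If $t>0$ and the matching conditions hold, then
\[
 \sum_jB_j=0,\qquad \im\sum_j(A_j+a_jB_j)=0 .
\]
\end{lemma}

\begin{proof}
Cauchy's theorem, applied to $\Phi_l$ and $z\Phi_l$, and~\eqref{eq:Phiend} give
\[
 \sum_{j\in J_l}B_j=2\bar\varphi_l,\qquad
 \im\sum_{j\in J_l}(A_j+a_jB_j)=4\im\beta_l .
\]
We have $\sum_l\varphi_l=0$ because $f_{j'}=-f_j$. It remains to show that
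$\sum_l\im\beta_l=0$.

Cut off every end of $\Sigma$ at $|z|=\rho$, with $\rho$ large. Since $Z$ is
harmonic, Green's formula shows that
$\sum_l\int_{|z|=\rho}\bar Z_l\,\partial_\rho Z_l\,|dz|$ is the Dirichlet
integral of $Z$, so it is real. Expand $Z_l(\rho e^{i\theta})$ in a Fourier
series. The coefficient of $e^{i\theta}$ is $\rho/t+t\beta_l/\rho$. Every other
coefficient is a constant times a real function of $\rho$, and makes a real
contribution. So the imaginary part of the $l$-th integral is
\[
 2\pi\rho\,\im\Big[\Big(\frac\rho t+\frac{t\bar\beta_l}\rho\Big)
 \Big(\frac1t-\frac{t\beta_l}{\rho^2}\Big)\Big]=-4\pi\im\beta_l .\qedhere
\]
\end{proof}

\section{Using the Implicit Function Theorem}\label{sec:ift}

\begin{proposition}\label{prop:solve}
Under the hypotheses of Theorem~\ref{thm:main}, there is a real analytic map
$(t,\tau,\mu)\mapsto x$, defined near $0\in\RR^3$ and equal to $x^\circ$ at $0$,
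with the following property. If $t>0$ is small and $\tau,\mu$ are given
by~\eqref{eq:taumu}, then the matching conditions hold and all $\Phi_l$ vanish.
\end{proposition}

\begin{proof}
We first restate the hypotheses. Consider the real vector space
\[
 V=\Big\{v\in\CC^N:\ \sum v_e=0,\ \im\sum p_ev_e=0\Big\}.
\]
Differentiating~\eqref{eq:W} at our balanced configuration gives $\sum dF_e=0$
and $\sum p_e\,dF_e=dW$. As $dW\ne0$, we have $N\ge2$, so the $p_e$ are not all
equal. By rigidity, the variations of $p$ then fill the space
$\{\sum v_e=\sum p_ev_e=0\}$, which is a real hyperplane in $V$. The variations
of $c$ supply the missing direction, since $dW\ne0$. Thus \emph{the image of
$dF$ is $V$}. Fix a real linear projection $\Pi\colon\CC^N\to V$.

Regard $t,\tau,\mu$ as independent variables, put $B'=(B_{e'})_e\in\CC^N$, and
consider the analytic system
\begin{equation}\label{eq:system}
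 \text{\eqref{eq:match}},\qquad A_e=0,\qquad B_e=0\quad\text{for all }e,
 \qquad\qquad \Pi B'=0 .
\end{equation}
At $t=0$, the last two terms of~\eqref{eq:S} cancel, so
\[
 \Phi_l=\sum_{j\in J_l}\Big(\frac{2\bar f_j}{\zeta_j}
 -\frac{4\bar s_j}{\zeta_j^2}\Big)-\varpi_l^2,\qquad
 \varpi_l:=\sum_{j\in J_l}\frac{r_j}{\zeta_j}.
\]
Hence, at $(t,\tau,\mu)=0$, the equations other than $\Pi B'=0$ are
\[
 a_e-a_{e'}=0,\qquad r_e+\gamma_l=0,\qquad -4\bar s_e-r_e^2=0,\qquad
 2\bar f_e-\Res_{a_e}\varpi_l^2=0 .
\]
They are triangular in the unknowns $(a_{e'},r_e,s_e,f_e)$, with invertible
diagonal, and they express these unknowns in terms of $a=(a_e)$ and $\gamma$. On
their solution set,
\[
 B_{e'}=-2\bar f_e-\Res_{a_e}\varpi_{l+1}^2
 =-\Res_{a_e}\big(\varpi_l^2+\varpi_{l+1}^2\big)=-2F_e(a,\gamma).
\]
So $x^\circ$ solves~\eqref{eq:system} at $(t,\tau,\mu)=0$. Because $dF$ maps
onto $V$, the differential of the whole system with respect to $x$ is surjective
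there. Restricting $x$ to an affine subspace through $x^\circ$ complementary to
the kernel, we obtain an analytic solution $x(t,\tau,\mu)$ from the Implicit
Function Theorem.

Now let $t>0$ be small and impose~\eqref{eq:taumu}; note that $\tau,\mu\to0$ as
$t\to0$. All $A_j$ vanish by the first part of Lemma~\ref{lem:hopf}. By
Lemma~\ref{lem:identities}, the vector $B'$ lies in the kernel of
\[
 v\longmapsto\Big(\Pi v,\ \sum v_e,\ \im\sum a_{e'}v_e\Big).
\]
This linear map is injective when $a_{e'}=p_e$, hence also for small $t$. So
$B'=0$, and Lemma~\ref{lem:hopf} gives $\Phi_l\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_t$ be the conformal harmonic map $X\colon\Sigma\to\EE^3_1$ given by
Proposition~\ref{prop:solve}. Its data are analytic in $t>0$, and $x\to x^\circ$
as $t\to0$. The genus was computed in Section~\ref{sec:data}.

\emph{Regularity.} The surface $\Sigma$ is covered by the sets
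\[
 \Omega_l=\{z:|\zeta_j|\ge t|s_j|^{1/2}\text{ for all }j\in J_l\}\subset P_l .
\]
The gradient of $\phi_{j'}$ is uniformly bounded on
$\{|\zeta_{j'}|\le\varepsilon\}$, so~\eqref{eq:S} gives
$\partial_zS_j=\lambda_j/(2\zeta_j)+O(t^2/|\zeta_j|^2)$. Therefore, uniformly on
$\Omega_l$,
\begin{equation}\label{eq:g}
 t\,\partial_zZ_l=1+O(t),\qquad
 g_l:=\frac{\partial_zh_l}{\partial_zZ_l}
 =\sum_{j\in J_l}\frac{tr_j}{2\zeta_j}+O(t).
\end{equation}
In particular, $dX$ vanishes nowhere. The induced metric is
$(1-|g_l|^2)^2|\partial_zZ_l|^2|dz|^2$, which is comparable to $|dz|^2/t^2$ near
infinity. So $M_t$ is a complete maxface.

\emph{Ends.} By~\eqref{eq:Phiend} we have $\varphi_l=0$, so
$Z_l=z/t+O(|z|^{-1})$, and $1/Z_l$ is a $C^1$ local diffeomorphism in the
variable $1/z$ at $0$. By~\eqref{eq:end}, the $l$-th end is then a spacelike
graph
\[
 h=R_l\log|Z|+\text{const}+O(|Z|^{-1})
\]
over the exterior of a disk. Its logarithmic growth $R_l$ tends to
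$n_{l-1}c_{l-1}-n_lc_l=Q_l$. If the $Q_l$ are distinct, so are the $R_l$ for
small $t$, and the $L$ graphs are disjoint outside a compact set.

\emph{Necks.} Put $\zeta_e=t\xi$ in~\eqref{eq:neck}. Up to a translation,
$X_l(a_e+t\xi)$ equals
\begin{equation}\label{eq:blowup}
 \big(\xi+s_e/\bar\xi,\,0\big)+\Lambda\big(\lambda_e\log|\xi|
 +\phi_e(a_e+t\xi)+\phi_{e'}(a_{e'}+ts_e/\bar\xi)\big).
\end{equation}
As $t\to0$, the last two terms tend to constants. By~\eqref{eq:initial}, the
limit is a translate of the catenoid~\eqref{eq:catenoid} with $c=c_l$. The
convergence is smooth on compact subsets of $\CC\setminus\{0\}$.

\emph{Planes.} On bounded parts of $\Omega_l$ we have $Y_l=O(1/t)$ and
$h_l=O(|\log t|)$. So $tX_l(z)-(z,0)\to0$ uniformly there, and smoothly away
from the $p_j$. The boundary circles of $\Omega_l$ shrink to the points $p_j$.
\end{proof}

\begin{remark}
Change the sign of $h_z^2$ in $\Phi$, and the signs of $s_e$ and $f_e$
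in~\eqref{eq:initial}. The same argument then produces complete minimal
immersions in $\RR^3$ from the same configurations, as in~\cite{T02}. Their
embeddedness in the usual sense needs a further argument, which we do not give.
\end{remark}

\section{Singularities}\label{sec:sing}

\subsection{The governing function}

The singular set is $\{|g_l|=1\}$. By~\eqref{eq:g}, each of its points satisfies
$|\xi|=|c_l|/2+o(1)$ in the coordinate $\xi$ of some neck $e=(l,k)$.
By~\eqref{eq:blowup}, near that circle $g_l$ and $\partial_\xi h_l$ are analytic
in $(t,\tau,\mu,\xi)$, and both equal $-c_l/(2\xi)$ at $(t,\tau,\mu)=0$. So each
neck carries exactly one singular curve. It is parameterized by
$g_l=e^{-i\theta}$, and it converges to the circle $\xi=-c_le^{i\theta}/2$.

Put $\eta_l=2\,\partial_zh_l\,dz$. As in~\cite{CDKM}, we study the function
\[
 \cA=-g_l\eta_l/dg_l
\]
along this curve. The criteria of~\cite[Section 3]{UY} read as follows. (The
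Gauss map used there is $-1/g_l$, which does not affect them.) Where
$\re\cA\ne0$, the map $X$ is a front and the singular point is nondegenerate.
Such a point is a cuspidal edge if $\im\cA\ne0$, and a swallowtail if $\im\cA$
has a simple zero in $\theta$. A zero of order $n$ is called a \emph{generalized
$A_{n+2}$ singularity}.

The function $\cA$ is analytic in $(t,\tau,\mu,\theta)$ and equals $-c_l$ at
$(t,\tau,\mu)=0$. This proves the first item of Theorem~\ref{thm:sing}.

\subsection{Fourier coefficients of \texorpdfstring{$\cA$}{A}}

\begin{lemma}\label{lem:fourier}
As $t\to0$, we have $t^{-2}\im\cA\to\frac14\im(K_{l,k}e^{2i\theta})$ in $C^1$.
\end{lemma}

\begin{proof}
For $n\ge0$ and $j\in J_l$, put
$I_{j,n}=\frac1{2\pi i}\oint_{|\zeta_j|=\varepsilon}g_l^n\eta_l$. Along the
singular curve $\eta_l=i\cA\,d\theta$, so the coefficient of $e^{in\theta}$ in
$\cA$ is $\frac1{2\pi i}\oint g_l^n\eta_l$. For $n\ge0$, this is $I_{e,n}$ by
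Cauchy's theorem. On the neck we have $g_l=1/\bar g_{l+1}$ and
$\eta_l=\bar\eta_{l+1}$, and $\sigma_e$ preserves the counterclockwise sense of
circles about $a_e$. So the coefficient of $e^{-in\theta}$ is
$-\overline{I_{e',n}}$. Since $I_{e,0}=r_e$ is real,
\[
 \im\cA=\sum_{n\ge1}\im\big((I_{e,n}+I_{e',n})e^{in\theta}\big).
\]
Conformality gives $g_l\eta_l=2\,\partial_z\bar Z_l\,dz$, so $I_{j,1}=t\bar f_j$
and the term $n=1$ vanishes. On $|\zeta_j|=\varepsilon$ we have
$g_l/t\to\omega_l/2$ and $\eta_l\to\omega_l\,dz$. Hence
$t^{-2}I_{j,2}\to\frac14\Res_{p_j}\omega_l^3$, and $|I_{j,n}|\le(Ct)^n$ for all
$n\ge1$, with $C$ independent of $n$ and $t$.
\end{proof}

If $K_{l,k}\ne0$, the limit has four equally spaced zeros, all simple. This
proves the last item of Theorem~\ref{thm:sing}.

\subsection{Nature of singularities}

It remains to prove the second and third items. Along the singular curve,
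$dh=\re\eta_l$ and $dZ=\frac12(g_l^{-1}\eta_l+\overline{g_l\eta_l})$, so
\[
 dX=-\im\cA\cdot(e^{i\theta},1)\,d\theta .
\]
If $\im\cA$ vanishes for all $(t,\theta)$, the curve is therefore mapped to a
point for all $t$. Suppose that it does not.

Because of the logarithms in~\eqref{eq:taumu}, we use the structure
$\RR_{\mathrm{an},\exp}$ generated by the restricted analytic functions and the
exponential. By van den Dries and Miller~\cite{DM}, it is o-minimal and has
analytic cell decomposition. That is, a definable subset of $\RR$ is a finite
union of points and intervals, and a definable subset of $\RR^2$ is a finite
disjoint union of points, vertical intervals, open cells, and graphs of
definable analytic functions on open intervals.

For small $t_0$, the function $\im\cA$ and its $\theta$-derivatives are
definable and analytic on $(0,t_0)\times[0,2\pi)$. The zero set of $\im\cA$
contains no open cell. After decreasing $t_0$, it is thus a finite disjoint
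union of analytic graphs $\theta=\theta(t)$ over $(0,t_0)$. In particular, for
each $t$ the zeros are finite in number, and hence of finite order. On each
graph, let $n$ be the least integer such that
$\partial_\theta^n\im\cA(t,\theta(t))$ is not identically zero. This function of
$t$ is definable and analytic, so it has finitely many zeros, and it has none
once $t_0$ is decreased again. The graph then consists of generalized $A_{n+2}$
singularities. This completes the proof of Theorem~\ref{thm:sing}.\qed

\end{document}
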